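\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}

\title[Three-divisible sets of cusps on quintics]{Three-divisible sets of cusps and regularity of covers of quintic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a three-divisible set of cusps on a complex quintic surface with
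rational double points has either 12 or 15 elements. In particular, sets with 18
elements do not exist, which answers a question of Barth and Rams. It follows that
every abelian cover of such a quintic that is branched only over cusps is a regular
surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A set of nodes on a surface is called \emph{even} if it is the branch locus of a
double cover. The sixteen nodes of a Kummer quartic are the oldest example, and there
the cover is an abelian surface. In degree five, Beauville \cite{Bea80} showed that a
non-empty even set has 16 or 20 elements.

The corresponding notion for \emph{cusps}, that is, for singularities of type $A_2$,
was studied by Barth \cite{Bar98} and Tan \cite{Tan03}. A non-empty set $\Sigma$ of
cusps on a normal surface $X$ is \emph{three-divisible} if there is a cyclic triple
cover $Y \to X$ whose branch locus is exactly $\Sigma$. Tan proved that on a cuspidal
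quintic
\[
  |\Sigma| \in \{12,\, 15,\, 18\}.
\]
The values 12 and 15 occur, see \cite{BR05, Rit16}. The value 18 is of a different
nature. The cover would satisfy $K_Y^2 = 15$ and $\chi(\cO_Y) = 3$, and it would be
irregular, as in Kummer's example. Barth and Rams record the existence of such a
quintic as an open question in the introduction of \cite{BR07}. Quintics with 18
cusps have recently been found by Borisov and Rito \cite{BoRi26}, so the question
cannot be decided by counting singular points.

\subsection{Main results}

We show that the third value does not occur.

\begin{thm}[Cardinality of three-divisible sets]\label{thm:main}
  Let $X \subset \bP^3$ be a complex quintic surface with at worst rational double
  points. Then every three-divisible set of cusps on $X$ has 12 or 15 elements.
\end{thm}

For the question of Barth and Rams, the remaining singularities may be arbitrary
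isolated ones.

\begin{cor}[Normal quintics]\label{cor:normal}
  No normal complex quintic surface in $\bP^3$ carries a three-divisible set of 18
  cusps.
\end{cor}

Theorem~\ref{thm:main} determines the cohomology of all the associated covers.

\begin{thm}[Regularity of abelian covers]\label{thm:regular}
  Let $X$ be as in Theorem~\ref{thm:main}, and let $Y \to X$ be a normal, connected
  Galois cover with finite abelian group that is \'etale away from the cusps of $X$.
  Then $H^1(Y, \cO_Y) = 0$.
\end{thm}

\begin{cor}[Determinantal equations]\label{cor:det}
  In the setting of Theorem~\ref{thm:main}, let $\Sigma$ be a three-divisible set with
  more than 12 elements. Then $X$ is defined by the determinant of a $5 \times 5$
  matrix of linear forms, and $\Sigma$ is the locus where this matrix has rank at
  most three.
\end{cor}

\subsection{Outline of the proof}

Three-divisible sets are the supports of the non-zero words of a ternary code
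$\cC(X)$, which is recalled in Section~\ref{ssec:code}. If the triple cover attached
to a word is irregular, then the fixed points of the covering group on its Picard
variety give further words. Starting from a word of weight 18, we obtain in this way
a two-dimensional subcode of constant weight 12. Most of the paper is spent on
excluding such a subcode.

\begin{thm}[No planes of constant weight]\label{thm:plane}
  Let $X$ be as in Theorem~\ref{thm:main}. Then $\cC(X)$ has no two-dimensional
  subspace whose non-zero elements all have weight 12.
\end{thm}

A word $a$ of weight 12 gives two curves $C_a$ and $C_{-a}$ of degree five on $X$. In
the generic situation they meet in the twelve cusps and in one further point $p$. The
tangent plane at $p$ cuts $X$ in a curve with an ordinary triple point, and the
tangent directions of $C_{\pm a}$ can be read off from that triple point. Given a
plane of such words, a Cayley--Bacharach argument forces all eight curves to pass
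through $p$. Some of them are then tangent to each other, which their intersection
numbers do not allow.

The point $p$ can degenerate in two ways: it can move into a cusp, or it can be
replaced by a line. The eight curves can also have common components. We treat all of
these cases directly, and make no genericity assumption.

\subsection{Comparison with the quartic case}

Theorem~\ref{thm:plane} has no counterpart in degree four, where the code of a
surface with eight cusps contains a plane of words of minimal weight, see
\cite{Ram03}. Its hypothesis also cannot be weakened by much. The quintics with 17
cusps in \cite{BoRi26} carry two three-divisible sets of 12 cusps that have seven
points in common. These span a plane in which six of the eight non-zero words have
weight 12.

\subsection{Structure of the paper}

Section~\ref{sec:notation} collects the local geometry of a cusp and the
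Riemann--Roch formula. Section~\ref{sec:twelve} describes a single word of weight 12,
including its degenerations, and Section~\ref{sec:systems} studies the linear systems
attached to it. Theorem~\ref{thm:plane} is proved in Section~\ref{sec:plane}. The
other results are deduced in Section~\ref{sec:proofs}.

\subsection{Earlier work}

The use of codes to study singular surfaces goes back to Beauville \cite{Bea80}. So
does the idea that an irregular cover enlarges the code, of which
Proposition~\ref{prop:enlarge} is a ternary version. The three-dimensional code that
appears in the proof of Theorem~\ref{thm:main} is a doubled copy of the code of a K3
surface with nine cusps, found by Barth \cite{Bar98}. Determinantal equations for
even sets of nodes are due to Catanese \cite{Cat81}.

Barth and Rams \cite{BR05} found the equations of quintics with a three-divisible set
of 12 cusps. Lemma~\ref{lem:normalform} below is essentially theirs, and the surfaces
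that we call of type~III appear as Case~3 in the proof of \cite[Thm.~2.1]{BR05}. We
include proofs because we need precise local information in every degenerate case.
Borisov and Rito \cite{BoRi26} were the first, to our knowledge, to study quintics
with two equations of this kind. Borisov, Rito and Roulleau \cite{BRR26} have since
shown that no quintic has 20 cusps as its only singularities.

\section{Notation and standard facts}\label{sec:notation}

\subsection{Global conventions}

We work over $\bC$. Except in Section~\ref{ssec:normal}, $X = \{F = 0\} \subset \bP^3$
is a quintic with at worst rational double points, and $H$ is the class of a plane
section. Thus $K_X = H$, $H^2 = 5$, $\chi(\cO_X) = 5$ and $H^1(X, \cO_X) = 0$. For
$k \le 4$ we identify sections of $kH$ with forms of degree $k$ on $\bP^3$. Every Weil
divisor $D$ on $X$ is $\bQ$-Cartier, and the Hodge index theorem gives
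\begin{equation}\label{eq:hodge}
  D^2 \le (D \cdot H)^2/5.
\end{equation}
We write $I_o(D, D')$ for the local intersection number of two effective divisors at
a point $o$. It is a non-negative rational number, unless $D$ and $D'$ have a common
component through $o$, in which case we set it equal to $\infty$.

\subsection{Cusps}\label{ssec:cusps}

A double point $o$ is a cusp if and only if the quadratic part of its equation has
rank two and the cubic part does not vanish on the kernel of the quadratic part. The
tangent cone then consists of two planes. They meet in this kernel, which we call the
\emph{axis}.

Near a cusp, $X$ is the quotient of a \emph{chart} $(\bC^2, 0)$ by the action
$(\xi, \eta) \mapsto (\zeta\xi, \zeta^{-1}\eta)$, where $\zeta$ is a primitive cube
root of unity. The invariants $\xi^3$, $\eta^3$, $\xi\eta$ extend to local coordinates
of $\bP^3$. A function on $X$ that vanishes at $o$ has order two on the chart if and
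only if its differential is non-zero on the axis.

On the chart, a Weil divisor $D$ is defined by a semi-invariant function. Its
character is the \emph{local class} $[D]_o \in \bF_3$, normalised so that $\xi$ has
class $1$. An effective divisor with non-zero local class passes through $o$. Local
intersection numbers are one third of those on the chart. If finite, they therefore
satisfy
\begin{equation}\label{eq:frac}
  I_o(D, D') \equiv
  \begin{cases}
    2/3 & \text{if } [D]_o = [D']_o \ne 0, \\
    1/3 & \text{if } [D]_o = -[D']_o \ne 0, \\
    0   & \text{otherwise}
  \end{cases}
  \pmod{\bZ}.
\end{equation}

\begin{obs}[Smooth curves through a cusp]\label{obs:smooth}
  An effective divisor through $o$ is smooth at $o$ if and only if its equation on
  the chart has order one. Its local class is then non-zero. If the class is $1$, the
  equation reads $\alpha\xi + \beta\eta^2 + \cdots$ with $\alpha \ne 0$. The cube of
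  this equation has differential $\alpha^3\, d(\xi^3)$, whose kernel is one of the two
  planes of the tangent cone. We say that this plane \emph{belongs to} the class $1$,
  and the other plane to the class $-1$. A smooth curve is tangent to the plane that
  belongs to its class. The curve above has the same tangent line in $\bP^3$ as
  $\{\xi = 0\}$ if and only if $\beta = 0$. Two smooth curves of opposite classes have
  local intersection number $1/3$.
\end{obs}

\subsection{The code}\label{ssec:code}

Let $\cC(X) \subset \Cl(X)$ be the $\bF_3$-vector space of those classes $a$ with
$3a = 0$ that are Cartier away from the cusps. Its elements are called \emph{words}.
We write $a_o$ for the local class of $a$ at a cusp $o$, and set
\[
  \Sigma_a := \{ o \mid a_o \ne 0 \}, \qquad |a| := |\Sigma_a|.
\]
The number $|a|$ is the \emph{weight} of $a$. The three-divisible sets are exactly
the non-empty sets $\Sigma_a$, the cover being the spectrum of
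$\cO_X \oplus \cO_X(a) \oplus \cO_X(-a)$. Riemann--Roch for surfaces with rational
double points, \cite[\S9]{Rei87} or \cite[\S1]{BR05}, gives
\begin{equation}\label{eq:RR}
  \chi(kH + a) = 5 + \tfrac{5}{2}\, k(k-1) - \tfrac{1}{3}\, |a|.
\end{equation}
In particular, weights are divisible by three. If $a \ne 0$, then
$h^2(H + a) = h^0(-a) = 0$ by Serre duality. For $k \ge 2$, the higher cohomology of
$kH + a$ vanishes by the Kawamata--Viehweg theorem, \cite[Thm.~2.70]{KM98}.

\part{Words of minimal weight}

\section{Equations and their degenerations}\label{sec:twelve}

\subsection{The normal form}

Throughout this part, $a \ne 0$ is a word with $|a| \le 12$. By \eqref{eq:RR} there
are non-zero sections $u$ of $H + a$ and $v$ of $H - a$. Let $C$ and $C'$ be their
divisors. These have degree five, and both contain $\Sigma_a$. The products
$r := uv$, $s := u^3$ and $s' := v^3$ are forms of degrees $2$, $3$ and $3$, which we
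scale so that $ss' = r^3$ on $X$. Hence there is a linear form $w$ with
\begin{equation}\label{eq:w}
  ss' - r^3 = wF.
\end{equation}

\begin{lem}[Normal form, cf.\ {\cite[\S2]{BR05}}]\label{lem:normalform}
  We have $w \ne 0$. There are linear forms $x$, $y$, $z$ and quadratic forms $A$,
  $B$ such that
  \[
    s = x^3 + wA, \qquad s' = y^3 + wB, \qquad r = xy + wz.
  \]
  Consequently,
  \begin{equation}\label{eq:F}
    F = y^3A + x^3B + wAB - 3x^2y^2z - 3xywz^2 - w^2z^3.
  \end{equation}
\end{lem}

\begin{proof}
  Suppose that $w = 0$. By unique factorisation, either $s = \ell^3$, or
  $s = \ell^2\ell'$ with independent linear forms $\ell$ and $\ell'$. The first case
  gives $a = 0$. In the second case, recall that $s$ has divisor $3C$. In both plane
  sections defined by $\ell$ and $\ell'$, every component other than the line
  $\{\ell = \ell' = 0\}$ therefore has multiplicity divisible by three. Since the
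  degree is five, that line has multiplicity at least two in both sections. Then $X$
  is singular along the line, which is absurd.

  Next, we factor $ss' = r^3$ modulo $w$. Assume first that $r \not\equiv 0$. Then
  either the normal form holds, or $s = x^2y + wA$, $s' = xy^2 + wB$ and $r = xy + wz$
  with $x$, $y$, $w$ independent. In the latter case, $F \equiv As'$ modulo
  $(x, w)^2$. The surface $X$ thus contains the line $\{x = w = 0\}$. As $X$ is
  generically smooth along this line, $A$ does not vanish on it, and $w$ is a
  uniformising parameter at its generic point. So $s$ vanishes to order one there,
  contradicting $s = u^3$.

  If $r \equiv 0$, we may assume by symmetry that $s = wA$ and $r = wz$. Then
  $F = As' - w^2z^3$. The form $A$ does not vanish on any component of the plane cubic
  $\{w = s' = 0\}$, for $X$ would be singular along it. The multiplicity of such a
  component in the cubic therefore equals the order of vanishing of $w|_X$, and hence
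  of $s|_X$, along it. This order is divisible by three. So $s'$ is a cube modulo $w$,
  and the normal form holds with $x = 0$.
\end{proof}

\begin{notation}
  Set $\Pi := \{w = 0\}$ and $T := \{x = y = w = 0\}$. Then $T = C \cap C' \cap \Pi$ as
  sets. Since $w$ does not divide $F$, the set $T$ is a point or a line.
\end{notation}

\begin{lem}[Common points of $C$ and $C'$]\label{lem:common}
  Every point of $(C \cap C') \setminus \Sigma_a$ is a smooth point of $X$ with tangent
  plane $\Pi$. At every point of $\Sigma_a \setminus \Pi$, the forms $s$, $s'$, $r$ give
  local coordinates on $\bP^3$, and both $C$ and $C'$ are smooth.
\end{lem}

\begin{proof}
  Near a point $o \in C \cap C'$ where $a$ is Cartier, view $u$ and $v$ as functions
  and extend them to $\bP^3$. Then $s = u^3 + \alpha F$, $s' = v^3 + \beta F$ and
  $r = uv + \gamma F$ for suitable functions $\alpha$, $\beta$, $\gamma$. By
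  \eqref{eq:w},
  \[
    w \equiv \alpha v^3 + \beta u^3 - 3\gamma u^2v^2 \pmod{F}.
  \]
  It follows that $w(o) = 0$, and that $dw$ is a multiple of $dF(o)$. This proves the
  first claim. Away from $\Pi$, the surface $X$ is defined by $ss' - r^3$. If this
  equation has a cusp at a common zero of $s$, $s'$ and $r$, then the three
  differentials are independent. The second claim follows.
\end{proof}

\subsection{The three types}

\begin{prop}[Classification]\label{prop:types}
  The weight of $a$ is 12. After replacing $a$ by $-a$ if necessary, one of the
  following holds.
  \begin{description}
  \item[Type I] The set $T$ is a smooth point $p$ of $X$, where $C$ and $C'$ meet
    transversally. The curve $X \cap \Pi$ has an ordinary triple point at $p$. The
    tangent lines of $C$ and $C'$ at $p$ are the zeros of the Hessian of the cubic
    form that defines its tangent cone.

  \item[Type II] The set $T$ is a point $p \in \Sigma_a$. The curve $C$ is smooth at
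    $p$, the curve $C'$ is singular at $p$, and $I_p(C, C') = 4/3$.

  \item[Type III] The set $T$ is a line. It has multiplicity one in $C$ and in $C'$,
    and multiplicity three in $X \cap \Pi$. It contains exactly four singular points
    of $X$, all of them in $\Sigma_a$. At two of these, $[T]_o = a_o$, the curve $C$ is
    smooth and $C'$ is singular. At the other two, $[T]_o = -a_o$, the curve $C'$ is
    smooth and $C$ is singular.
  \end{description}
  In addition, the following statements hold.
  \begin{enumerate}
  \item\label{il:plane} No curve other than $T$ is contained in $C \cap \Pi$ or in
    $C' \cap \Pi$.
  \item\label{il:deg} For types I and II, the component of $C$ through $p$ has degree
    at least three.
  \item\label{il:cone} At a cusp $o \in T$, consider the one among $C$ and $C'$ that
    is smooth. The plane $\Pi$ belongs to its class, and the tangent cone of
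    $X \cap \Pi$ at $o$ is its tangent line, counted three times.
  \end{enumerate}
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:common}, every singular point of $X$ on $T$ is a cusp in
  $\Sigma_a$. Along $T$ we have $dF = AB\,dw$, $ds = A\,dw$ and $ds' = B\,dw$. At a
  cusp on $T$, the quadratic part of $F$ is
  \begin{equation}\label{eq:quad}
    w \cdot \bigl( d(AB) - z^3w \bigr).
  \end{equation}
  It has rank two, so $A$ and $B$ have no common zero on $T$. Moreover, the cubic part
  of $F|_\Pi$ does not vanish on the axis $\{w = d(AB) = 0\}$.

  \smallskip
  \emph{Step 1: $T$ is a point $p$.} Use $x$, $y$, $w$ as affine coordinates, and
  assume by symmetry that $A(p) \ne 0$. Near $p$, the surface $\{s = 0\}$ is smooth,
  and on it $F = -r^3/w = A \cdot (y - x^2z/A)^3$. So $C$ is smooth at $p$, with local
  parameter $x$, and along $C$ we have
  \begin{equation}\label{eq:param}
    y = x^2z/A, \qquad w = -x^3/A, \qquad s' = -x^3B/A + O(x^6).
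  \end{equation}
  In particular, the component of $C$ through $p$ meets $\Pi$ there with multiplicity
  three, which proves \eqref{il:deg}. The cubic part of $F|_\Pi$ is
  $A(p)y^3 + B(p)x^3$.

  If $B(p) \ne 0$, then $X$ is smooth at $p$. The curve $C$ is tangent to
  $\{y = w = 0\}$, and by symmetry $C'$ is tangent to $\{x = w = 0\}$. The Hessian of
  the cubic is a multiple of $xy$. This is type~I.

  If $B(p) = 0$, then $p$ is a cusp and $C'$ is singular there. The form $y$ does not
  vanish on the axis $\{w = dB = 0\}$, which means that $\partial_xB(p) \ne 0$. By
  \eqref{eq:param}, the form $s'$ vanishes to order four on $C$, so that
  $I_p(C, C') = 4/3$. This is type~II, and \eqref{il:cone} holds.

  In both cases, $F$ restricts to $y^3A \ne 0$ on the line $\{x = w = 0\}$ and to
  $x^3B \ne 0$ on the line $\{y = w = 0\}$. This gives \eqref{il:plane}. Each point of
  $\Sigma_a \setminus \Pi$ contributes $1/3$ to $C \cdot C' = 5$. There are thus twelve
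  such points for type~I and eleven for type~II, and $|a| = 12$.

  \smallskip
  \emph{Step 2: $T$ is a line.} Suppose that $x \equiv 0$ modulo $w$. Then
  $F|_\Pi = y^3A$ has multiplicity at least four at a zero of $A$ on $T$, although that
  point is a cusp. So $x \not\equiv 0$, and likewise $y \not\equiv 0$. After rescaling
  $v$ and modifying $A$, $B$ and $z$, we may assume that $y = x$. Then
  \eqref{il:plane} is clear.

  At a zero $o$ of $AB$ on $T$, the cubic part of $F|_\Pi$ is $(A + B)(o)\,x^3$. So $x$
  does not vanish on the axis, which says that $d(AB)$ does not vanish on $T$. Hence
  $AB|_T$ has four simple zeros. At the zeros of $B$, the curve $C$ is smooth, and
  therefore locally equal to $T$, while $C'$ is singular. At the zeros of $A$ the roles
  are reversed. This is type~III, and \eqref{il:cone} holds.

  Finally, set $A_0 := A - xz$ and $B_0 := B - xz$, so that $s = xr + wA_0$ and
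  $s' = xr + wB_0$. The quadrics $r$, $A_0$, $B_0$ have no common zero on $\Pi$. By
  Lemma~\ref{lem:common}, they cut out the reduced scheme $\Sigma_a \setminus \Pi$. That
  set thus has eight elements, and again $|a| = 12$.
\end{proof}

In particular, we recover Tan's result that every non-zero word has weight at
least 12.

\begin{notation}[Partners]
  For type~III, two of the four cusps on $T$ are called \emph{partners} if the sign
  $[T]_o/a_o$ is the same at both. The two pairs of partners are the zero sets of
  $A|_T$ and of $B|_T$.
\end{notation}

\section{Linear systems and lines}\label{sec:systems}

We keep the notation of Section~\ref{sec:twelve}, with the sign of $a$ chosen as in
Proposition~\ref{prop:types}.

\begin{lem}[Cubics through the twelve cusps]\label{lem:cubics}
  Let $D$ be the divisor on $X$ of a non-zero cubic form $f$ that vanishes on
  $\Sigma_a$.
  \begin{enumerate}
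  \item For type I we have $I_p(C, D) \ge 1$, and for type II we have
    $I_p(C, D) \ge 2$.
  \item For type III we have $T \subset D$. If $T$ has multiplicity one in $D$, and if
    the inequality $I_o(T, D - T) > 1/3$ holds at one cusp $o \in T$, then it also holds
    at the partner of $o$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For types I and II, let $Y \to X$ be the triple cover attached to $a$. It is smooth
  over the finite set $C \cap C'$. The quotient $f/(uv)$ is a meromorphic $2$-form on
  the minimal resolution of $Y$, with poles along the divisors of $u$ and of $v$. By
  the residue theorem, \cite[Ch.~5.1]{GH78}, its local residues at the common zeros of
  $u$ and $v$ add up to zero. Over $\Sigma_a \setminus \Pi$ the two divisors are
  transversal and $f$ vanishes, so these residues are zero.

  For type~I, the covering group permutes the three points over $p$, and their
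  residues are equal. Hence $f(p) = 0$. For type~II, there is one point over $p$. On the
  smooth curve $\{u = 0\}$, the function $v$ has order four there, while $f$ has order
  $3 \cdot I_p(C, D) \ge 3$. The residue is non-zero if this order equals three. Since
  $I_p(C, D)$ is an integer or infinite, the first claim follows.

  For type~III, the form $f$ vanishes on a reduced complete intersection, so
  $f = \ell_0r + \ell_1A_0 + \ell_2B_0$ with linear forms $\ell_i$. Since $f$ also vanishes
  at the four cusps on $T$, each of $\ell_1$ and $\ell_2$ has two zeros on $T$, and so
  vanishes on $T$. There are thus constants $\alpha$, $\beta$ with
  \[
    f \equiv x \cdot (\alpha A + \beta B) \mod (w, x^2).
  \]
  In particular, $T \subset D$. At a cusp $o \in T$, choose the chart so that
  $T = \{\xi = 0\}$. Both $w$ and $x^2$ are divisible by $\xi^2$. The function $x$ has
  order two, because it does not vanish on the axis. Consequently,
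  \[
    I_o(T, D - T) = \tfrac{1}{3} + \ord_o (\alpha A + \beta B)|_T.
  \]
  If $\alpha A + \beta B$ vanishes at one zero of $A|_T$, then $\beta = 0$, and it
  vanishes at the other zero as well. The same applies to $B$.
\end{proof}

\begin{lem}[Sections of $2H \pm a$]\label{lem:sections}
  Assume that $a$ is of type I or II.
  \begin{enumerate}
  \item\label{il:gap} No divisor $D \in |2H + a|$ satisfies $1 \le I_p(C, D) < 2$.
  \item\label{il:ordtwo} For type II, every section of $2H - a$ that has order at least
    two on the chart at $p$ is of the form $\ell v + \mu u^2$, with a linear form $\ell$
    and a constant $\mu$.
  \end{enumerate}
\end{lem}

\begin{proof}
  By \eqref{eq:RR}, both $2H + a$ and $2H - a$ have a six-dimensional space of sections.
  The normal form gives the following identities of rational sections on $X$:
  \[
    g := \frac{y^2z - xB}{v} = \frac{y^2u - xv^2}{w}, \qquad
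    g' := \frac{x^2z - yA}{u} = \frac{x^2v - yu^2}{w}.
  \]
  Since $C \cap \Pi$ and $C' \cap \Pi$ are finite, $g$ and $g'$ have no poles. They are
  sections of $2H + a$ and of $2H - a$, respectively.

  By \eqref{eq:param}, the cubic $y^2z - xB$ vanishes on $C$ to order one for type~I,
  and to order two for type~II. The local intersection numbers at $p$ of $C$ with the
  divisors of $g$ and $v^2$ are therefore $0$ and $2$ for type~I, and $2/3$ and $8/3$
  for type~II. So $g$, $v^2$ and the sections $\ell u$ span $H^0(2H + a)$, and the only
  finite values of $I_p(C, D)$ are those just listed. This proves \eqref{il:gap}.

  For type~II, the form $y$ does not vanish on the axis. Hence $x^2z - yA$ has order
  two on the chart, and $g'$ has order one. The sections $\ell v + \mu u^2$ have order
  at least two. They form a space of dimension five, because $C$ and $C'$ have no
  common component. This proves \eqref{il:ordtwo}.
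\end{proof}

\begin{lem}[Lines in $C$]\label{lem:lines}
  Let $\Lambda \ne T$ be a line contained in $C$. Then $\Lambda$ contains exactly three
  points of $\Sigma_a$, and $[\Lambda]_o = a_o$ at each of them. The same holds with $C'$
  and $-a$ in place of $C$ and $a$.
\end{lem}

\begin{proof}
  The following argument is symmetric in $C$ and $C'$. By
  Proposition~\ref{prop:types}\eqref{il:plane}, the line $\Lambda$ does not lie in $\Pi$.
  Lemma~\ref{lem:common} then shows that $\Lambda \cap C' = \Lambda \cap \Sigma_a$. Let $o$
  be a point of this set. We claim that $C'$ is smooth at $o$ and that
  $[\Lambda]_o = a_o$.

  If $o \notin T$, this follows from Lemma~\ref{lem:common}. If $o \in T$, we use
  Proposition~\ref{prop:types}\eqref{il:cone}. Were $C$ smooth at $o$, it would be
  tangent to $\Pi$ and locally equal to $\Lambda$, which is impossible. So $C'$ is smooth
  at $o$, and $\Pi$ belongs to the class $-a_o$. As $\Lambda \not\subset \Pi$, its class
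  is $a_o$.

  It follows that each such point contributes $1/3$ to $\Lambda \cdot C' = 1$.
\end{proof}

\part{Planes of words and regularity}

\section{Proof of Theorem~\ref{thm:plane}}\label{sec:plane}

\subsection*{Step 1: Setup}

Suppose that $G \subseteq \cC(X)$ is a two-dimensional subspace whose non-zero elements
all have weight 12. In this section, the letters $a$, $b$, $c$, $d$ denote non-zero
elements of $G$. The four pairs $\{\pm a\}$ are called \emph{directions}.

Each cusp $o$ defines a linear form $a \mapsto a_o$ on $G$. Let $P_a = P_{-a}$ be the set
of cusps for which the kernel of this form is exactly $\langle a \rangle$. Then
$\Sigma_a$ is the disjoint union of the sets $P_b$ for the three other directions.
Since all weights are 12, each $P_a$ has four elements. For $b \ne \pm a$, we have
\[
  b_o = a_o \ne 0 \text{ on } P_{a-b}, \qquad b_o = -a_o \ne 0 \text{ on } P_{a+b}.
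\]

For each $a$, choose a non-zero section $u_a$ of $H + a$, with divisor $C_a$. Applying
Section~\ref{sec:twelve} to the pair $(u_a, u_{-a})$, we obtain a type, a plane $\Pi_a$
and a point or line $T_a$, all of which depend only on the direction. We record a
consequence of Lemma~\ref{lem:common} and Proposition~\ref{prop:types}.

\begin{obs}\label{obs:sing}
  The curve $C_b$ is singular at no more than two points of $\Sigma_b$, and these lie on
  $T_b$. If there are two, then $b$ is of type~III and $[T_b]_o = -b_o$ at both.
\end{obs}

The complement of $\langle a \rangle$ in $G$ consists of two cosets, $\lambda$ and
$-\lambda$. Each contains one element of each of the three other directions. The
elements of $\lambda$ add up to zero, so
\[
  D_\lambda := \sum_{b \in \lambda} C_b
\]
is the divisor of a cubic form. At every point of $\Sigma_a$, the three summands have
local classes $0$, $1$, $-1$ in some order. So Lemma~\ref{lem:cubics} applies to
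$D_\lambda$, and likewise to $D_{-\lambda}$.

\subsection*{Step 2: The position of the lines}

\begin{lem}\label{lem:position}
  If $a$ is of type III, then one of the following holds.
  \begin{enumerate}
  \item\label{il:four} There is an element $d$ with $P_d \subset T_a$, and $T_b = T_a$ for
    all $b \ne \pm d$.
  \item\label{il:mixed} The three other directions have representatives $b$, $c$, $d$
    with the following properties. The line $T_a$ contains one point $o_b$ of $P_b$, one
    point $o_c$ of $P_c$, and two points of $P_d$. Apart from $C_{\pm a}$, exactly two of
    the eight curves contain $T_a$, namely $C_b$ and $C_c$. The curve $C_b$ is singular
    at $o_c$, and $C_c$ is singular at $o_b$. In particular, $o_c \in T_b$ and
    $o_b \in T_c$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Write $T := T_a$. For $b \ne \pm a$, set $n_b := |T \cap P_b|$. The numbers $n_b$ of
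  the three directions add up to four.

  If $T \subset C_b$, then either $T = T_b$ and $n_b = 0$, or $n_b = 1$ by
  Lemma~\ref{lem:lines}. If $T \not\subset C_b$, then $T \cdot C_b = 1$ is a sum of
  non-negative local terms, exactly $4 - n_b$ of which are not integers. This excludes
  $n_b = 0$ and $n_b = 3$. It also shows that
  \begin{equation}\label{eq:small}
    T \not\subset C_b \text{ and } n_b \le 2
    \quad \Longrightarrow \quad I_o(T, C_b) < 1 \text{ for all } o,
  \end{equation}
  so that these local terms are given by \eqref{eq:frac}. In summary, $n_b$ is never
  three, and it is zero exactly when $T_b = T$. The three numbers are thus $(0,0,4)$,
  $(0,2,2)$ or $(1,1,2)$. The first possibility gives \eqref{il:four}.

  \smallskip
  \emph{The case $(0,2,2)$.} Write $\lambda = \{b, c, d\}$ with $n_b = 0$. Neither $C_c$
  nor $C_d$ contains $T$, so $T$ has multiplicity one in $D_\lambda$. At a cusp
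  $o \in T$, the classes $c_o$ and $d_o$ are $0$ and $-b_o$ in some order. If
  $[T]_o = b_o$, then $C_b - T$ misses $o$, and \eqref{eq:small} gives
  $I_o(T, D_\lambda - T) = 1/3$. If $[T]_o = -b_o$, then this number is at least $2/3$.

  By Lemma~\ref{lem:cubics}, partners for $a$ are therefore also partners for $b$. It
  follows that $b_o/a_o$ is constant on the four cusps of $T$. But two of them lie in
  $P_{a-b}$ and two in $P_{a+b}$, a contradiction.

  \smallskip
  \emph{The case $(1,1,2)$.} By Lemma~\ref{lem:cubics}, there are $b \in \lambda$ and
  $c \in -\lambda$ with $T \subset C_b$ and $T \subset C_c$. Only the two directions with
  $n = 1$ can supply such curves. Each supplies at most one, because
  $T \subset C_b \cap C_{-b}$ would imply $T = T_b$. So $b$ and $c$ are unique and have
  different directions, and $\lambda = \{b, -c, d\}$ with $n_d = 2$.

  By Lemma~\ref{lem:lines}, we have $[T]_o = b_o$ at the three points of
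  $T \cap \Sigma_b$. The curve $C_b$ is smooth at one of them at least, so $T$ has
  multiplicity one in $C_b$ and in $D_\lambda$. The ratio $b_o/a_o$ is constant on $P_d$.
  The two points of $T \cap P_d$ are therefore partners for $a$, and so are $o_b$ and
  $o_c$.

  At $o_b$, each of the divisors $C_b - T$, $C_{-c}$ and $C_d$ has non-zero class. Hence
  $I_{o_b}(T, D_\lambda - T) > 1/3$, and Lemma~\ref{lem:cubics} gives the same inequality
  at $o_c$. On the other hand, \eqref{eq:small} gives $I_{o_c}(T, C_{-c}) = 0$ and
  $I_{o_c}(T, C_d) = 1/3$. So $C_b - T$ passes through $o_c$, and $C_b$ is singular there.
  The same argument with $-\lambda$ shows that $C_c$ is singular at $o_b$. The last
  assertion of \eqref{il:mixed} follows from Observation~\ref{obs:sing}.
\end{proof}

\subsection*{Step 3: Orders of contact}

Let $a$ be of type I or II, with $T_a = \{p\}$ and with $C_a$ smooth at $p$. The curve
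$C_a$ is then smooth at all points of $\Sigma_a$. For $b \ne \pm a$, set
\[
  e(b) := \lfloor I_p(C_a, C_b) \rfloor \in \{0, 1, 2, \dots, \infty\}.
\]

\begin{lem}\label{lem:contact}
  We have $e(b) \le 1$ and $e(b) = e(a - b)$ for all $b \ne \pm a$. The function $e$ is
  not identically zero.
\end{lem}

\begin{proof}
  Suppose that $e(b) \ge 2$. Let $Z$ be the largest effective divisor contained in both
  $C_a$ and $C_b$, and let $k \le 5$ be its degree. By \eqref{eq:hodge},
  \begin{equation}\label{eq:N}
    N := (C_a - Z) \cdot (C_b - Z) = (H - Z)^2 \le (5 - k)^2/5.
  \end{equation}
  All local contributions to $N$ are non-negative. By \eqref{eq:frac}, each point of
  $P_{a-b} \setminus Z$ contributes at least $2/3$, and each point of
  $P_{a+b} \setminus Z$ at least $1/3$.

  Assume that $p \notin Z$. Then $p$ contributes at least $2$ in addition to these
  fractional amounts. If $k = 0$, we get $N \ge 6$. If $k = 1$, then $Z$ contains only
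  three points of $\Sigma_a$ by Lemma~\ref{lem:lines}, and we get $N \ge 4$. If
  $k \ge 2$, we still have $N \ge 2$. Each of these contradicts \eqref{eq:N}.

  Assume that $p \in Z$. Then $k \ge 3$ by Proposition~\ref{prop:types}\eqref{il:deg},
  so $N \le 4/5$. At least two points of $P_{a+b}$ must therefore lie on $Z$. Near such a
  point $o$, the divisor $Z$ agrees with the smooth curve $C_a$, whose class is $-b_o$.
  So $C_b - Z$ passes through $o$, and $C_b$ is singular there. By
  Observation~\ref{obs:sing} there are exactly two such points, which gives
  $N \ge 2/3$. Moreover, $T_b$ is a line with $[T_b]_o = a_o$ at both points. Since
  $T_b \cdot C_a = 1 < 4/3$, this line lies in $C_a$, and hence in $Z$. But then $k \ge 4$
  and $N \le 1/5$, a contradiction. This proves that $e(b) \le 1$.

  The integer part of $I_p(C_a, C_b + C_{a-b})$ is $e(b) + e(a - b)$. For type~I this is
  clear, and for type~II the two fractional parts add up to $2/3$ by \eqref{eq:frac}. By
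  Lemma~\ref{lem:sections}\eqref{il:gap}, we have $e(b) + e(a - b) \ne 1$. So
  $e(b) = e(a - b)$.

  Finally, if $e$ were identically zero, then $I_p(C_a, D_\lambda)$ would be $0$ for
  type~I and $1$ for type~II. This contradicts Lemma~\ref{lem:cubics}.
\end{proof}

\subsection*{Step 4: Exclusion of type I}

Suppose that $a$ is of type~I, with $T_a = \{p\}$. Lemma~\ref{lem:contact} applies to both
$a$ and $-a$. The set of those $b \ne \pm a$ with $p \in C_b$ is therefore non-empty and
stable under the two maps $b \mapsto \pm a - b$. These maps generate a group that acts
transitively on $G \setminus \langle a \rangle$. So all eight curves pass through $p$.

Fix $b \ne \pm a$. By Lemma~\ref{lem:common}, we have $p \in T_b$, and $\Pi_b = \Pi_a$ is
the tangent plane of $X$ at $p$. Since $p$ is a smooth point of $X$ and an ordinary
triple point of $X \cap \Pi_b$, the word $b$ is of type~I as well.
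Proposition~\ref{prop:types} describes the tangent lines of $C_{\pm b}$ at $p$ in terms
of that triple point alone. Hence $C_b$ is tangent to $C_a$ or to $C_{-a}$ at $p$. This
contradicts Lemma~\ref{lem:contact}.

\subsection*{Step 5: Exclusion of type II}

Suppose that $a$ is of type~II, with $T_a = \{p\}$ and $C_a$ smooth at $p$. Choose $d$ with
$p \in P_d$. By Lemma~\ref{lem:common}, the point $p$ does not lie on both $C_d$ and
$C_{-d}$. We choose the sign so that $p \notin C_d$, and set
\[
  b := a + d, \qquad c := a - d.
\]
Then $a + b + c = 0$, and $a$, $b$, $c$ have the same local classes on $P_d$.
Lemma~\ref{lem:contact} gives
\begin{equation}\label{eq:e}
  e(c) = e(d) = 0, \qquad e(-b) = e(-c), \qquad e(b) = e(-d).
\end{equation}
Choose the chart at $p$ so that $u_a = \xi$, and give $\xi$ degree two and $\eta$ degree
one. Up to terms of higher degree,
\[
  u_b = \alpha'\xi + \beta'\eta^2, \qquad
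  u_c = \alpha\xi + \beta\eta^2, \qquad
  u_{-a} = \gamma_0\xi^2 + \gamma_1\xi\eta^2 + \gamma_2\eta^4.
\]
Here $\beta \ne 0$ because $e(c) = 0$, and $\gamma_2 \ne 0$ because
$I_p(C_a, C_{-a}) = 4/3$.

We claim that $e(-c) = 0$. Otherwise $u_{-c}$ has no linear term, so $C_{-c}$ is singular
at $p$. Then $p \in T_c$, and $C_c$ is smooth at $p$. The curves $C_a$ and $C_c$ have the
same class at $p$. By Proposition~\ref{prop:types}\eqref{il:cone}, it follows first that
$\Pi_a = \Pi_c$, and then that the two curves have the same tangent line. By
Observation~\ref{obs:smooth} this means $\beta = 0$, which is false.

Since $e$ is not identically zero, \eqref{eq:e} now forces $e(b) = 1$, so that
$\beta' = 0$. By Lemma~\ref{lem:sections}\eqref{il:ordtwo}, we can write
\[
  u_bu_c = \ell\, u_{-a} + \mu\, u_a^2.
\]
Comparing the coefficients of $\eta^4$, $\xi\eta^2$ and $\xi^2$ in turn, we find
$\ell(p) = 0$, $\alpha' = 0$ and $\mu = 0$. Therefore $C_b$ is singular at $p$, and
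\[
  C_{-a} \le C_b + C_c.
\]

At each of the three other points $o$ of $P_d$, the curve $C_{-a}$ is smooth of class
$-a_o$, and it is locally contained in $C_b$ or in $C_c$. Those have class $a_o$, so one
of them is singular at $o$. By Observation~\ref{obs:sing}, the curve $C_b$ accounts for
at most one of the three points. Hence $C_c$ is singular at two of them, $c$ is of
type~III, and $[T_c]_o = -a_o$ at both. Since $T_c \cdot C_{-a} = 1 < 4/3$, we obtain
$T_c \subset C_{-a}$.

Now apply Lemma~\ref{lem:position} to $c$, noting that $T_c$ contains at least two points
of $P_d$. In Case~\eqref{il:four} we would have $T_a = T_c$, although $T_a$ is a point. In
Case~\eqref{il:mixed}, the curve $C_{-a}$ would be singular at a point of
$\Sigma_a \setminus P_d$, although $p$ is its only singular point in $\Sigma_a$. So type~II
does not occur.

\subsection*{Step 6: End of proof}

All four directions are now known to be of type~III. Suppose that
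Case~\eqref{il:four} of Lemma~\ref{lem:position} holds for some $a$, so that the cusps on
$T_a$ are the four points of $P_d$. The line $T_d$ contains none of these. It thus has no
cusp in common with the lines of the other three directions, which all equal $T_a$. This
is incompatible with both cases of Lemma~\ref{lem:position}, applied to $d$.

So Case~\eqref{il:mixed} holds for every direction $i$. The line $T_i$ meets $P_j$ for all
$j \ne i$ and does not meet $P_i$, so the four lines are distinct. Let $\sigma(i)$ be the
direction with $|T_i \cap P_{\sigma(i)}| = 2$. If the four directions are
$i, j, k, \sigma(i)$, then Lemma~\ref{lem:position} says that
\begin{equation}\label{eq:meet}
  T_i \cap T_j = T_i \cap P_k.
\end{equation}
Comparing this with the same statement for $j$, we see that for $i \ne j$,
\begin{equation}\label{eq:sigma}
  \sigma(i) \ne j \text{ and } \sigma(j) \ne i
  \quad \Longrightarrow \quad \sigma(i) = \sigma(j).
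\end{equation}

There are six pairs of directions, and at most four of them have the form
$\{i, \sigma(i)\}$. By \eqref{eq:sigma}, there are thus $i \ne j$ with
$\sigma(i) = \sigma(j) =: l$. Let $k$ be the fourth direction. Since $\sigma(k)$ differs
from at least one of $i$ and $j$, a second application of \eqref{eq:sigma} gives
$\sigma(k) = l$. After permuting $i$, $j$, $k$, we may assume that $\sigma(l) = k$.

By \eqref{eq:meet}, both $T_k$ and $T_l$ meet $T_i$ in a point of $P_j$, and $T_i$ contains
only one such point. Likewise, both pass through the unique point of $T_j \cap P_i$. The
distinct lines $T_k$ and $T_l$ therefore have two points in common. This contradiction
proves Theorem~\ref{thm:plane}. \qed

\section{Irregular covers}\label{sec:proofs}

\subsection{Preparation for the proof of Theorem~\ref{thm:main}}

\begin{prop}[Irregularity enlarges the code]\label{prop:enlarge}
  Let $a \ne 0$ be a word, and set $q := h^1(a) + h^1(-a)$. Then $a$ lies in a subspace
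  of $\cC(X)$ of dimension $q + 1$ whose elements $b$ all satisfy
  $\Sigma_b \subseteq \Sigma_a$.
\end{prop}

\begin{proof}
  Let $Y \to X$ be the triple cover attached to $a$, and let $\tau$ generate its Galois
  group. The surface $Y$ has at worst rational double points, and $\Pic^0(Y)$ is an
  abelian variety of dimension $q$. Since $H^1(X, \cO_X) = 0$, the endomorphism
  $1 + \tau + \tau^2$ of $\Pic^0(Y)$ is zero. The period lattice is then a free
  $\bZ[\zeta]$-module of rank $q$, and the fixed points of $\tau$ form a group
  isomorphic to $\bF_3^{\,q}$.

  As the Galois group is cyclic, each of these invariant line bundles has exactly three
  linearisations. The linearised bundles form a group $M$ of order $3^{q+1}$. The cube of
  an element of $M$ is the trivial bundle, with a linearisation that is trivial over the
  fixed points of $\tau$ in $Y$. Such points exist, since $|a| \ge 12$. Hence $M$ has
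  exponent three.

  Descent over $X \setminus \Sigma_a$ defines a homomorphism $M \to \cC(X)$, whose image
  consists of classes that are Cartier outside $\Sigma_a$. It is injective, because an
  invariant trivialisation extends across a finite subset of the normal surface $Y$. The
  three linearisations of $\cO_Y$ map to $0$ and $\pm a$.
\end{proof}

We also need an elementary count. If $W \subseteq \cC(X)$ is a subspace of dimension $k$,
then every cusp lies either in none of the sets $\Sigma_b$ with $b \in W$, or in exactly
$2 \cdot 3^{k-1}$ of them. Therefore
\begin{equation}\label{eq:count}
  \sum_{b \in W} |b| = 2 \cdot 3^{k-1} \cdot \Bigl| \bigcup_{b \in W} \Sigma_b \Bigr|.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $a \ne 0$ be a word. Its weight is divisible by three, and it is at least 12 by
Proposition~\ref{prop:types}. By the bounds of Miyaoka \cite{Miy84} or Varchenko
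\cite{Var83}, the surface $X$ has at most 20 cusps. It remains to exclude $|a| = 18$.

In that case \eqref{eq:RR} gives $\chi(\pm a) = -1$, so $h^1(a) + h^1(-a) \ge 2$. By
Proposition~\ref{prop:enlarge}, the word $a$ lies in a three-dimensional subspace $W$ that
is supported on $\Sigma_a$. By \eqref{eq:count}, the weights of its 26 non-zero elements
add up to
\[
  18 \cdot 18 = 2 \cdot 18 + 24 \cdot 12.
\]
None of these weights is smaller than 12. The 24 non-zero words other than $\pm a$
therefore all have weight 12. Any plane in $W$ that does not contain $a$ now contradicts
Theorem~\ref{thm:plane}. \qed

\subsection{Proof of Theorem~\ref{thm:regular} and Corollary~\ref{cor:det}}

Suppose that $h^1(a) > 0$ for some word $a \ne 0$. By Proposition~\ref{prop:enlarge} and
Theorem~\ref{thm:main}, there is a plane in $\cC(X)$ that is supported on at most 15 cusps.
Then \eqref{eq:count} gives $8 \cdot 12 \le 6 \cdot 15$, which is false. So $h^1(a) = 0$ for
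all $a \in \cC(X)$.

Let $Y \to X$ be a cover as in Theorem~\ref{thm:regular}. The surface $X$ is simply
connected, so the Galois group is generated by the inertia groups over the cusps. It
therefore has exponent dividing three. The push-forward of $\cO_Y$ is then a direct sum of
sheaves $\cO_X(a)$ with $a \in \cC(X)$, and Theorem~\ref{thm:regular} follows.

In the setting of Corollary~\ref{cor:det}, we have $\Sigma = \Sigma_a$ with $|a| = 15$. Both
$h^0(\pm a)$ and $h^1(\pm a)$ vanish, and $\chi(\pm a) = 0$. So $\cO_X(\pm a)$ has no
cohomology at all. By Serre duality, neither has $\cO_X(H + a)$. In other words,
$\cO_X(2H + a)$ is an Ulrich sheaf of rank one. By \cite[Prop.~2.1]{ES03}, it has a linear
resolution
\[
  0 \to \cO_{\bP^3}(-1)^{\oplus 5} \to \cO_{\bP^3}^{\oplus 5} \to \cO_X(2H + a) \to 0.
\]
The determinant of the first map defines $X$. Its rank is at most three exactly where
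$\cO_X(2H + a)$ fails to be invertible, that is, on $\Sigma$. \qed

\subsection{Proof of Corollary~\ref{cor:normal}}\label{ssec:normal}

By Theorem~\ref{thm:main}, it suffices to show that a normal quintic with at least 18 cusps
has only rational double points. Normalise the spectrum of an isolated surface singularity
in $\bC^3$ so that it lies in the interval $(0, 3)$. Let $\nu$ count the spectral numbers
in $(1/3,\, 4/3]$. We use three known facts.
\begin{itemize}
\item The sum of $\nu$ over the singular points of a normal quintic is at most the value of
  $\nu$ for $x^5 + y^5 + z^5$, \cite{Var83}. That value is $1 + 3 + 6 + 10 = 20$.
\item If one singularity deforms to another, then $\nu$ does not increase, \cite{Ste85}.
\item Every singularity other than a rational double point deforms to one of type
  $\widetilde{E}_6$, $\widetilde{E}_7$ or $\widetilde{E}_8$, \cite[\S15]{AGV85}.
\end{itemize}
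The spectrum of $x^i + y^j + z^k$ consists of the numbers $\alpha/i + \beta/j + \gamma/k$
with $0 < \alpha < i$, $0 < \beta < j$ and $0 < \gamma < k$. This gives $\nu = 1$ for a cusp,
and $\nu = 4$, $3$, $4$ for the three types just listed. Eighteen cusps together with a
singularity that is not a rational double point would thus give a total of at least 21,
which is impossible. \qed

\section{Further directions}

Our arguments concern classes of order three that fail to be Cartier only at cusps. The
local class groups of the singularities $A_{3k-1}$ and $E_6$ also have elements of order
three. We have not treated covers that branch over such points for $k > 1$ or over $E_6$,
and Proposition~\ref{prop:types} would need further cases to include them.

Theorem~\ref{thm:regular} says nothing about non-abelian covers. We do not know whether a
quintic whose only singularities are cusps can have an irregular finite cover that is
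\'etale over the smooth locus.

\end{document}
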